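\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\begin{center}
{\Large\bf Growth law and Press--Schechter asymptotics for}\\[1mm]
{\Large\bf gravitational clustering in one dimension}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We study parallel sheets moving under Newtonian gravity in a static or expanding universe. For an initial density spectrum $|k|^n$ with $-1<n\le 3/2$, we prove that the scale of nonlinear clustering grows like the power $2/(n+1)$ of the linear growth factor, as predicted by Peebles and by Press and Schechter. The estimates are uniform in time and in the number of sheets. For Poisson initial data we also construct the infinite dynamics, and show that the Press--Schechter formula gives the probability of a large overdense region up to a constant factor.
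\end{abstract}

\section{Introduction and main results}

\subsection{Introduction}

Consider infinitely many parallel sheets of equal mass, spread along a line with unit density. They attract each other with a force that does not depend on distance, and they pass freely through one another. In comoving coordinates, with the mean density subtracted, their positions solve
\begin{equation}\label{eq:motion}
\ddot x_i+\Gamma\dot x_i=x_i-r_i,\qquad
r_i=i+\tfrac12\sum_j\big(\sgn(x_i-x_j)-\sgn(i-j)\big),
\end{equation}
where $\sgn 0=0$. Thus $r_i$ is the current rank of sheet $i$. The constant $\Gamma\ge0$ describes the expansion: $\Gamma=0$ is a static universe, and $\Gamma=1/\sqrt6$ is the Einstein--de Sitter universe in logarithmic time. See \cite{GJS,JS} for the derivation.

Until sheets cross, \eqref{eq:motion} is linear, and small fluctuations are multiplied by a growth factor $D(t)$. If the initial density has spectrum $|k|^n$, its fluctuations on scale $\ell$ have size $\ell^{-(n+1)/2}$. Linear theory therefore predicts that they reach order one on the scale
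\begin{equation}\label{eq:R}
R(t)=D(t)^{2/(n+1)}.
\end{equation}
The theory of hierarchical clustering of Peebles \cite{P74,P80} and of Press and Schechter \cite{PS} rests on the hypothesis that \eqref{eq:R} remains true for the nonlinear dynamics, when $n<4$. The difficulty is that smaller scales collapsed long before time $t$. The error that this introduces is amplified by the same instability as the initial data, and could in principle overtake them.

There is extensive numerical support for \eqref{eq:R}, both in three dimensions \cite{EFWD} and for the sheet model \cite{GJS,JS,BJS}. If the sheets are made to stick together, the dynamics is given by a convex hull and much is known; see \cite{MP,BG,Ber}, and \cite{VDFN} for the comparison with \cite{PS}. For sheets that cross, the continuum equation has global weak solutions \cite{ZM}, and the mean field limit has been established on bounded time intervals \cite{Hau}. Perturbative calculations describe the first crossings of smooth data \cite{Col,Ram}. None of this controls an unbounded number of generations of collapse, and we know of no earlier proof of \eqref{eq:R} for the system \eqref{eq:motion}, for any value of $n$.

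In this article we prove \eqref{eq:R} for every $\Gamma\ge0$ and $-1<n\le3/2$. The range includes Poisson initial data, for which $n=0$. In that case we also identify the probability of a large overdense region.

\subsection{Definitions and notation}

Let $\lambda\in(0,1]$ solve $\lambda^2+\Gamma\lambda=1$, and write
\[\cL=\partial_t^2+\Gamma\partial_t-1,\qquad G(t)=\frac{e^{\lambda t}-e^{-t/\lambda}}{\lambda+1/\lambda}.\]
Then $G$ is the Green function of $\cL$, and $G,\dot G\ge0$. The symbol $*$ denotes convolution in time over $(0,t]$. Fix $\kappa\in[0,\lambda]$ and define $D$ by $\cL D=0$, $D(0)=1$, $\dot D(0)=\kappa$. It is strictly increasing, with $\dot D\le D$ and $\frac12e^{\lambda t}\le D(t)\le e^{\lambda t}$.

\medskip\noindent\textbf{The sheet system}

The labels range over $\Z$ or over a finite interval. A \emph{solution} is a family of paths with locally Lipschitz velocities that satisfies \eqref{eq:motion} for almost every $t$. When the label set is $\Z$ we also require $\sup_{t\le T}|x_i(t)-i|=o(|i|)$ for every $T$, so that the ranks are well defined. The initial conditions are
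\[x_i(0)=i+u_i,\qquad \dot x_i(0)=\kappa u_i .\]
The choice $\kappa=0$ is a start from rest, and $\kappa=\lambda$ is the growing mode. The linear solution, or \emph{Zel'dovich approximation} \cite{Zel}, is
\[X_i(t)=i+D(t)u_i .\]
We write $(y_k)$ for the nondecreasing rearrangement of $(x_i)$, indexed by rank. Sheets at the same position occupy consecutive indices, whose mean is their common rank.

A solution is \emph{$N$-periodic} if $x_{i+N}=x_i+N$. For a random $N$-periodic sequence $f$ we put
\[\av f=\frac1N\sum_{k=1}^Nf_k,\qquad \|f\|_p=\big(\E\av{|f|^p}\big)^{1/p}.\]
These norms are invariant under shifts of the index.

\medskip\noindent\textbf{Density fluctuations}

Let $\Lambda(z)=(1-|z|)_+$. For $\ell\in\N$, the density contrast on scale $\ell$ and its mean size are
\[\delta_\ell(x,t)=\frac1\ell\sum_{i\in\Z}\Lambda\Big(\frac{x_i(t)-x}{\ell}\Big)-1,\qquad
\sigma(\ell,t)=\E\,\frac1N\int_0^N|\delta_\ell(x,t)|\,dx .\]
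The \emph{clustering scale} at level $\eta>0$ is $\ell_\eta(t)=\sup\{\ell:\sigma(\ell,t)\ge\eta\}$. Setting
\[(\Theta_\ell f)_k=\frac1{\ell^2}\sum_{j=1}^{\ell}(f_{k+j}-f_{k+j-\ell}),\]
linear theory predicts the contrast $-D(t)\Theta_\ell u$, whose mean size is
\[\sigma_{\rm lin}(\ell,t)=D(t)\|\Theta_\ell u\|_1 .\]

\medskip\noindent\textbf{The initial data}

Put $h=(n+1)/2$, so that $D=R^h$. We use two assumptions on a random $N$-periodic sequence $u$, with constants independent of $N$.
\begin{itemize}
\item[(A1)] For every $p\ge1$, $\|\Theta_\ell u\|_p\le C_p\ell^{-h}$ for $1\le\ell\le N$.
\item[(A2)] For some $c_1>0$ and $\ell_0\ge1$, $\|\Theta_\ell u\|_1\ge c_1\ell^{-h}$ for $\ell_0\le\ell\le N/\ell_0$.
\end{itemize}
Since $\ell^2\Theta_\ell u$ is $N$-periodic in $\ell$, and $h<2$ throughout, (A1) extends to all $\ell$. We check in Section~\ref{s:back} that both assumptions hold for the usual Gaussian data with spectrum $|k|^n$, and for independent uniform points with $n=0$.

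\subsection{Main results}

Our first theorem says that linear theory is accurate on every scale above $R(t)$, however large $t$ is.

\begin{thm}[Growth law]\label{t:growth}
Let $\Gamma\ge0$ and $-1<n\le3/2$, and assume {\rm(A1)}. There is a constant $C$ such that, for all $N$, $\ell$ and $t$, the $N$-periodic solution satisfies
\begin{equation}\label{eq:main}
\big|\sigma(\ell,t)-\sigma_{\rm lin}(\ell,t)\big|\le C\big(R(t)/\ell\big)^{3h/2}.
\end{equation}
If {\rm(A2)} also holds, there are constants $C$ and $\eta_0>0$ such that
\[C^{-1}\eta^{-1/h}R(t)\le\ell_\eta(t)\le C\eta^{-1/h}R(t)\]
whenever $0<\eta\le\eta_0$ and $N\ge C\eta^{-1/h}R(t)$.
\end{thm}

The main term $\sigma_{\rm lin}$ has order $(R/\ell)^h$, so the relative error in \eqref{eq:main} is $O((R/\ell)^{h/2})$. As the constants do not depend on $N$, one may send $N$ to infinity before $t$.

For Poisson data we can work on the whole line. Here $x_0(0)=0$, the gaps $x_i(0)-x_{i-1}(0)$ are independent exponential variables of mean one, and $R=D^2$.

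\begin{thm}[Infinite dynamics]\label{t:inf}
For Poisson data, \eqref{eq:motion} almost surely has a unique solution with labels in $\Z$, defined for all $t\ge0$. For fixed $i$ and $T$, the path $x_i|_{[0,T]}$ coincides with that of the system with labels $-N,\dots,N$ once $N$ is large. Moreover, for all $i$, $t$ and $v>0$,
\[\P\big(|x_i(t)-X_i(t)|>vD(t)^2\big)\le2e^{-2v},\]
and the same holds with $y_i$ in place of $x_i$.
\end{thm}

A uniform slab with linear contrast $\theta<1$ has true density $1/(1-\theta)$. The ansatz of \cite{PS} is that a mass $M$ exceeds this density about as often as its linear contrast, a Gaussian variable of variance $D^2/M$, exceeds $\theta$.

\begin{thm}[Press--Schechter asymptotics]\label{t:PS}
For Poisson data and $\theta\in(0,1)$, there is a constant $C$ such that for every $t$ and every integer $M$ with $CD(t)^2\le M\le D(t)^3$,
\[C^{-1}\le\frac{\P\big(y_M(t)-y_0(t)\le(1-\theta)M\big)}{\operatorname{erfc}\big(\theta\sqrt{M/2}\,/D(t)\big)}\le C .\]
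\end{thm}

Two parts of the physical picture are not proved here. Theorem~\ref{t:growth} does not cover $3/2<n<4$, and so excludes the shuffled lattice, where $n=2$. Also, we determine the scale of clustering, but do not show that the correlation functions on that scale converge.

The proof of Theorem~\ref{t:growth} uses the familiar view of crossings as elastic collisions of the ordered sheets \cite{GJS}. The collisions create a nonnegative pressure, and the error in linear theory is the gradient of a nonnegative potential $W$. The virial identity and the cosmic energy equation \cite{Lay} bound the growth of $W$ in terms of the squared displacement. The ordering of the sheets, through the convexity that also underlies the sticky model \cite{BG}, bounds the squared displacement by $W$. This feedback amplifies errors more slowly than $D^{8/5}$, while $R^2$ grows at least that fast when $n\le3/2$.

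Theorems~\ref{t:inf} and~\ref{t:PS} come from a separate comparison principle, Proposition~\ref{p:comp}: every sheet stays between the two monotone envelopes of the Zel'dovich approximation.

\subsection{Background on periodic systems}\label{s:back}

For an $N$-periodic configuration, summing over periodic copies gives
\[x_i-r_i=\frac1N\sum_{j=1}^N(x_j-j)-\sum_{j=1}^Ns(x_i-x_j),\]
where $s$ is odd and $N$-periodic, with $s(z)=\frac12-z/N$ on $(0,N)$. Apart from a uniform acceleration, which vanishes if $\av u=0$, this is the gravitational force on a circle with a neutralising background.

\begin{lem}\label{l:ode}
Finite and periodic systems have a unique solution on $[0,\infty)$ for every initial condition.
\end{lem}

\begin{proof}
The force is an affine term plus bounded odd pair forces. Mollify the pair forces and take a subsequential limit by the Arzel\`a--Ascoli theorem. The weak limits of the pair forces are antisymmetric, and have the correct value whenever the two sheets are apart. At almost every time, coincident sheets have equal velocities and accelerations. The internal force on each member of such a group is therefore the same. These forces sum to zero, so they vanish, and the limit solves \eqref{eq:motion}.

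For uniqueness, fix $t_0$ and group together the sheets that have the same position and velocity at $t_0$. For a short time afterwards, the order of different groups is determined by the state at $t_0$. The centre of each group then solves a linear equation. The deviations $z_i$ from the centre satisfy
\[\frac{d}{dt}\Big(\sum_i\dot z_i^2+\tfrac12\sum_{i,j}|z_i-z_j|-\sum_iz_i^2\Big)=-2\Gamma\sum_i\dot z_i^2\le0 .\]
The bracket starts at zero, and is at least $\sum\dot z_i^2$ while $z$ is small. Hence $z$ stays zero, and two solutions that agree at $t_0$ agree slightly beyond it.
\end{proof}

The same compactness argument shows that solutions depend continuously, hence measurably, on the data.

We now check (A1) and (A2) in the two examples. The Gaussian displacement field is
\[u_j=N^{-1/2}\sum_k|k|^{(n-2)/2}\zeta_ke^{{\rm i}jk},\]
where $k$ runs over the nonzero points of $\frac{2\pi}N\Z\cap(-\pi,\pi]$ and $(\zeta_k)$ are the Fourier coefficients of a real white noise. The variance of $\Theta_\ell u$ is comparable to $N^{-1}\sum_k|k|^n(k\ell)^{-4}\sin^4(k\ell/2)$. For $-1<n<3$ this is at most $C\ell^{-1-n}$ when $\ell\le N$, and at least $c\ell^{-1-n}$ when $\ell\le N/4$.

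For $N$ independent uniform points on the circle, labelled in order, the gaps may be written as $\tau_j/\av\tau$ with independent standard exponential $\tau_j$. Then
\[(\Theta_\ell u)_k=\av\tau^{-1}\sum_{|j|<\ell}\frac{\ell-|j|}{\ell^2}\big(\tau_{k+j+1}-\av\tau\big).\]
On $\{\av\tau\ge\frac12\}$, Rosenthal's inequality gives (A1) with $h=\frac12$. The complement has exponentially small probability, and $|\Theta_\ell u|\le N$ always. Assumption (A2) follows from the central limit theorem.

\section{Proof of the growth law}

Throughout this section the solution is $N$-periodic, (A1) holds, and $0<h\le5/4$. Constants never depend on $N$, on time or on a length scale. We put
\[U_k=y_k-k,\qquad g=3h/4,\qquad \nu=8\lambda/5 .\]
The section is devoted to the following estimate, from which Theorem~\ref{t:growth} will follow by a change of variables.

\begin{prop}\label{p:main}
There are nonnegative $N$-periodic sequences $W(t)$ such that
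\begin{equation}\label{eq:UW}
U_k=Du_k-(W_k-W_{k-1}).
\end{equation}
For every $T\ge0$, $\ell\ge R(T)$ and $|j|\le3\ell$,
\[\|W(T)\|_1\le CR(T)^2,\qquad \|U_{\cdot+j}(T)-U(T)\|_2\le C\ell\,(R(T)/\ell)^{g}.\]
\end{prop}

We construct $W$ in Section~\ref{s:pressure}. The displacement $U$ may be dominated by a harmless flow on very large scales, which we remove in Section~\ref{s:ref}. Section~\ref{s:energy} contains the energy estimates and the proof of the proposition, and Section~\ref{s:euler} passes from displacements to densities.

\subsection{The pressure}\label{s:pressure}

Let $S_k=\{i\in\Z:i\le k\}$. For a set $S$ that differs from $S_0$ in finitely many elements, and a sequence $f$, write
\[f(S)=\sum_{i\in S\setminus S_0}f_i-\sum_{i\in S_0\setminus S}f_i,\]
and let $|S|$ be this quantity for $f\equiv1$. Define
\[V_k(x)=x(S_k)-\min_{|S|=k}x(S),\qquad
Q(S)=\tfrac12\sum_{i\in S,\,j\notin S}\big(1+\sgn(x_i-x_j)\big).\]
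The minimum is attained when $S$ consists of the leftmost sheets. We set
\[W_k(t)=V_k(x(t))+\big(G*Q(S_k)\big)(t),\]
which is nonnegative and $N$-periodic in $k$.

\begin{lem}\label{l:pressure}
The identity \eqref{eq:UW} holds. The distribution $P_k=\cL W_k$ is a nonnegative measure on $(0,\infty)$, carried by the times at which $y_k=y_{k+1}$. Both $W_k(0)$ and $\dot W_k(0+)$ lie in $[0,\bar V_k]$, where
\[\bar V_k=\sum_{i\le k<j}\big(2|u_j-u_i|-(j-i)\big)_+ .\]
\end{lem}

\begin{proof}
For $m\notin S$ we have
\begin{equation}\label{eq:Q}
Q(S\cup\{m\})-Q(S)=r_m-|S|-1 .
\end{equation}
Indeed, for $S=S_{m-1}$ this is the definition of $r_m$, and adding another element to $S$ lowers both sides by one. In particular $\cL(x_k-k)=Q(S_{k-1})-Q(S_k)$, so that
\[x_k=X_k-G*\big(Q(S_k)-Q(S_{k-1})\big).\]
Also $y_k=x_k-(V_k-V_{k-1})$. Together these give \eqref{eq:UW}.

Locally in time, $V_k(x(t))$ is the maximum of finitely many functions $\phi_S=x(S_k)-x(S)$ with $|S|=k$, each of which has a Lipschitz derivative. It is therefore semiconvex, and the singular part of its second derivative is nonnegative. By \eqref{eq:motion} and \eqref{eq:Q},
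\[\cL\phi_S=r(S)-r(S_k)=Q(S)-Q(S_k).\]
At almost every time all these functions are twice differentiable. If $S$ is optimal at such a time, then $V_k-\phi_S$ has a minimum there, with value zero. So the density of $P_k=\cL V_k+Q(S_k)$ is at least $Q(S)\ge0$. On the open set of times where $y_k<y_{k+1}$, the optimal $S$ is unique and locally constant, and $Q(S)=0$. Hence $P_k$ vanishes on that set.

Finally, $f(z)=V_k((i+zu_i)_i)$ is convex and nonnegative with $f(0)=0$. Thus $f(1)$ and $f'(1+)$ lie in $[0,f(2)]$. We have $W_k(0)=f(1)$, $\dot W_k(0+)=\kappa f'(1+)$ and $f(2)\le\bar V_k$.
\end{proof}

\subsection{The reference flow}\label{s:ref}

Fix $T\ge0$ and write $R=R(T)$. Note that
\begin{equation}\label{eq:one}
R^2e^{-\nu T}\asymp R^{2-8h/5}\ge1 .
\end{equation}
For $s\in\Z$, let $\Sigma_k^sf=f(S_{k+s})-f(S_k)$ be the signed sum of $f$ between $k$ and $k+s$.

\begin{lem}\label{l:ref}
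We have $\|\bar V\|_2\le C$. For every $\eps\in(0,1)$ there is a random $N$-periodic sequence $b$ with $|b_{k+1}-b_k|\le\eps/D(T)$ and the following properties, in which $C$ may depend on $\eps$.
\begin{itemize}
\item[(i)] $\|u-b\|_2^2\le CR^2e^{-\nu T}$.
\item[(ii)] $D(T)\|b_{\cdot+j}-b\|_2\le C\ell(R/\ell)^g$ for $\ell\ge R$ and $|j|\le3\ell$.
\item[(iii)] $\|Z(t)\|_1\le CR^2e^{-\nu(T-t)}$ for $t\le T$, where
\[Z_k(t)=\sup_{s\in\Z}\big\{D(t)\Sigma_k^s(u-b)-2\eps s^2\big\}.\]
\end{itemize}
\end{lem}

\begin{proof}
In this proof $q$, $q'$ and $m$ range over $1,2,4,\dots$, and $p\ge2$. Put $\beta=4/g$. We will repeatedly use
\begin{equation}\label{eq:trunc}
(Y-c)_+\le c^{1-\beta}Y^\beta\qquad(Y\ge0,\ c>0).
\end{equation}

\emph{Step 1: local averages.} Let $\Psi_k=u(S_k)$, so that $\ell^2\Theta_\ell u$ is the second difference of $\Psi$ with step $\ell$. Define
\[a^q_k=\frac{\Psi_{k+q}-\Psi_{k-q}}{2q},\qquad
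\Xi^q_k=\max_{|s|\le q}\big|\Psi_{k+s}-\Psi_k-sa^q_k\big| .\]
On $[k-q,k+q]$, the linear interpolations of $\Psi$ with meshes $m$ and $2m$ differ by at most $m^2/2$ times the largest of $q/m$ values of $|\Theta_mu|$. So by (A1),
\[\|\Xi^q\|_p\le C\sum_{m\le q}m^{2-h}(q/m)^{1/p}\le Cq^{2-h}.\]
Moreover $|u_k-a^1_k|\le\Xi_k^1$, and $|a^q_{k+j}-a^{2q}_k|\le\Xi^{2q}_k/q$ for $|j|\le q$. Telescoping, for $q\le q'$ and $|j|\le q'$ we get
\begin{equation}\label{eq:aa}
\|a^q_{\cdot+j}-a^{q'}\|_p\le C\sum_{q\le m\le q'}m^{1-h}
\le C\min\Big\{q^{1-h}\Big(\frac{q'}q\Big)^{1-g},\ (q')^{1-h}\Big(\frac{q'}q\Big)^{1/4}\Big\}.
\end{equation}
Taking $q=1$ shows that $\|u_{\cdot+s}-u\|_p\le C|s|^{1-g}$. By \eqref{eq:trunc}, it follows that $\|\bar V\|_2\le C\sum_{s\ge1}s^{2-\beta g}\le C$.

\emph{Step 2: the Lipschitz envelope.} Let $L$ be the power of two with $R\le L<2R$. Put $a=a^L$ and $\varrho=\eps/D(T)\asymp L^{-h}$, and define
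\[b_k=\min_{j\in\Z}\{a_j+\varrho|j-k|\},\qquad Y^q_k=\max_{|j|\le q}|a_{k+j}-a_k| .\]
Then $b$ has the required Lipschitz bound, and
\[0\le a-b\le Y^L+\sum_{q>L}(Y^q-\varrho q/2)_+ .\]
We have $Y^L\le2\Xi^{2L}/L$. Covering $[-q,q]$ by intervals of length $L$ and using \eqref{eq:aa}, we find
\[\|Y^q\|_p\le CL^{1-h}(q/L)^{1-g+1/p}\qquad(q\ge L).\]
Apply this with $\beta p$ in place of $p$. By \eqref{eq:trunc},
\begin{equation}\label{eq:ab}
\|a-b\|_p\le CL^{1-h}\sum_{q\ge L}(q/L)^{1+1/p-\beta g}\le CL^{1-h}.
\end{equation}
Part (ii) follows from \eqref{eq:aa} and \eqref{eq:ab}. So does the bound
\[\|u-b\|_2\le C\sum_{m\le L}m^{1-h}\le CL^{1-4h/5},\]
which gives (i) by \eqref{eq:one}.

\emph{Step 3: proof of (iii).} Let $\alpha=D(t)/D(T)\le1$. Since $D(t)|\Sigma_k^s(b-b_k)|\le\eps s^2$, grouping the values of $s$ with $q/2<|s|\le q$ gives
\[0\le Z\le\sum_q(H^q-\eps q^2/4)_+,\qquad H^q=D(t)\big(\Xi^q+q|a^q-b|\big).\]
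The estimates above show that $\|H^q\|_p\le Cq^2\chi_q$, where $\chi_q=\alpha(L/q)^{5/4}$ for $q\le L$ and $\chi_q=\alpha(L/q)^g$ for $q>L$. Put $q_*=L\alpha^{4/5}$. Then $\chi_q=(q_*/q)^{5/4}$ for $q\le q_*$, and $\chi_q\le(q_*/q)^g$ for $q>q_*$. Using \eqref{eq:trunc} in the second range,
\[\|Z\|_1\le C\sum_{q\le q_*}q^2(q_*/q)^{5/4}+C\sum_{q>q_*}q^2(q_*/q)^{4}\le Cq_*^2 .\]
Since $q_*^2\asymp R^2e^{-\nu(T-t)}$, this is (iii).
\end{proof}

\subsection{The energy estimates}\label{s:energy}

Let $\eps<1/10$ and take $b$ from Lemma~\ref{l:ref}. On $[0,T]$ define
\[\xi=U-Db,\qquad A=\av{\xi^2},\qquad K=\av{\dot\xi^2},\qquad \psi=\tfrac12A+(1-\eps)\av W .\]
Write $F(t)=e^{-2\Gamma t}$ and $I=1+\av{(u-b)^2}+\av{\bar V^2}$, and introduce the kernel
\[\cK=\tfrac32G-2\Gamma\,G*F=\tfrac12G+\dot G*F .\]
The second expression shows that $\cK\ge0$. We need two deterministic inequalities.

\begin{lem}\label{l:convex}
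On $[0,T]$, $(1-5\eps)A\le\psi+\av Z+1/\eps$.
\end{lem}

\begin{lem}\label{l:energy}
On $[0,T]$, $\psi\le\cK*A+4\eps\,F*\psi+CIe^{\lambda t}$.
\end{lem}

Before proving them, we show how they combine.

\begin{proof}[Proof of Proposition~\ref{p:main}]
Put $\gamma=\Gamma\lambda=1-\lambda^2\in[0,1)$. Then
\[\nu^2+\Gamma\nu-1=\frac{39-24\gamma}{25},\qquad \frac{2\Gamma}{\nu+2\Gamma}=\frac{5\gamma}{4+\gamma}\ge\gamma,\]
and therefore
\[\int_0^\infty e^{-\nu t}\cK(t)\,dt=\frac{\frac32-\frac{2\Gamma}{\nu+2\Gamma}}{\nu^2+\Gamma\nu-1}\le\frac{25}{26}.\]
Choose $\eps$, depending only on $\Gamma$, so small that
\[\vartheta:=\frac{25}{26(1-5\eps)}+\frac{4\eps}\nu<1 .\]
Let $\Phi=\sup_{t\le T}e^{\nu(T-t)}\E\psi(t)$. This is finite, because for fixed $N$ and $T$ all displacements are bounded by a multiple of $1+\max_k|u_k|$. By Lemma~\ref{l:ref} and \eqref{eq:one},
\[\E I\le CR^2e^{-\nu T},\qquad \E\av{Z(t)}+1/\eps\le CR^2e^{-\nu(T-t)} .\]
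Insert Lemma~\ref{l:convex} into Lemma~\ref{l:energy} and take expectations. Since $\lambda<\nu$, we obtain $\Phi\le\vartheta\Phi+CR^2$. Hence $\E\psi(T)\le CR^2$, which gives $\|W(T)\|_1\le CR^2$ and $\|\xi(T)\|_2\le CR$. The bound on the increments of $U=\xi+Db$ now follows from Lemma~\ref{l:ref}(ii), as $g<1$.
\end{proof}

The first lemma uses only the ordering of the sheets and the positivity of $W$.

\begin{proof}[Proof of Lemma~\ref{l:convex}]
For $s$ of either sign, $\Sigma_k^s(y-y_k)\ge0$. Here $y_j=\xi_j+j+Db_j$, and the increments of $j+Db_j$ are at most $1+\eps$. By \eqref{eq:UW},
\[\Sigma_k^s\xi=D\,\Sigma_k^s(u-b)+W_k-W_{k+s}\le Z_k+2\eps s^2+W_k .\]
Consequently
\[s\xi_k\le W_k+Z_k+(\tfrac12+3\eps)s^2+|s| .\]
Take for $s$ the value of $\xi_k$ rounded towards zero. Then $s\xi_k\ge\xi_k^2-|\xi_k|$ and $|s|\le|\xi_k|$. Since $2|\xi_k|\le\eps\xi_k^2+1/\eps$, we get
\[(\tfrac12-4\eps)\xi_k^2\le W_k+Z_k+1/\eps .\]
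Average over $k$, multiply by $1-\eps$ and add $A/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:energy}]
By Lemma~\ref{l:pressure}, $U$ is Lipschitz in time, $\dot U$ has bounded variation, and
\begin{equation}\label{eq:LU}
\cL\xi_k=\cL U_k=-(P_k-P_{k-1}).
\end{equation}
All derivatives below are measures in time.

We begin with the virial identity. Summation by parts in \eqref{eq:LU} gives
\[\tfrac12\cL A=K+\tfrac12A+\av{P_k(\xi_{k+1}-\xi_k)} .\]
On the set that carries $P_k$ we have $y_{k+1}=y_k$, so $\xi_{k+1}-\xi_k\le-(1-\eps)$. As $\cL\av W=\av P$, it follows that
\begin{equation}\label{eq:virial}
\cL\psi\le K+\tfrac12A .
\end{equation}

Next we use the energy. At almost every time, coincident sheets have the same velocity, and $\dot y_k$ is the velocity of the sheets at $y_k$. Thus $\av{\dot x^2}=\av{\dot U^2}$ and $\av{\dot x(x-r)}=\av{\dot UU}$ almost everywhere. With $B=Db$, equations \eqref{eq:motion} and \eqref{eq:LU} give
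\begin{align*}
\tfrac d{dt}\big(\av{\dot x^2}-\av{U^2}\big)&=-2\Gamma\av{\dot U^2},\\
\tfrac d{dt}\big(\av{\dot U\dot B}-\av{UB}\big)&=-2\Gamma\av{\dot U\dot B}+\av{P_k(\dot B_{k+1}-\dot B_k)},\\
\tfrac d{dt}\big(\av{\dot B^2}-\av{B^2}\big)&=-2\Gamma\av{\dot B^2}.
\end{align*}
Since $\dot D\le D$, we have $|\dot B_{k+1}-\dot B_k|\le\eps$. So $K-A$ agrees almost everywhere with a function $\cE$ of bounded variation that satisfies
\[\dot\cE+2\Gamma\cE\le-2\Gamma A+2\eps\av P .\]
By \eqref{eq:UW} and Lemma~\ref{l:pressure}, the initial values of $\cE$, $\psi$, $\dot\psi$, $\av W$ and $\av{\dot W}$ are at most $CI$ in modulus. Integrating the last inequality,
\[K\le A-2\Gamma\,F*A+2\eps\,F*\av P+CI\qquad\text{almost everywhere.}\]
Substitute this in \eqref{eq:virial} and convolve with $G\ge0$. The result is
\[\psi\le\cK*A+2\eps\,F*G*\av P+CIe^{\lambda t}.\]
It remains to note that $G*\av P\le\av W+CIe^{\lambda t}$ and $\av W\le2\psi$.
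\end{proof}

\subsection{Proof of Theorem~\ref{t:growth}}\label{s:euler}

The density contrast differs from $-\Theta_\ell U$ by a quadratic error, in the following sense.

\begin{lem}\label{l:euler}
For every $N$-periodic configuration and every $\ell\in\N$,
\[\Big|\frac1N\int_0^N|\delta_\ell(x)|\,dx-\av{|\Theta_\ell U|}\Big|\le C\av{\mu^2},\]
where, with $e_j=U_{k+j}-U_k$,
\[\mu_k^2=\frac1{\ell^2}\Big(e_{-2\ell}^2+e_\ell^2+e_{3\ell}^2+\frac1\ell\sum_{|j|\le3\ell}e_j^2\Big).\]
\end{lem}

\begin{proof}
Both $\delta_\ell$ and $\Theta_\ell U$ have mean zero, and the intervals $[y_k,y_{k+\ell}]$, $1\le k\le N$, cover the circle $\ell$ times. So it suffices to prove that
\begin{equation}\label{eq:block}
\Big|\int_{y_k}^{y_{k+\ell}}(-\delta_\ell(x))_+\,dx-\sum_{i=0}^{\ell-1}\big((\Theta_\ell U)_{k+i}\big)_+\Big|\le C\ell\mu_k^2 .
\end{equation}
Since $\delta_\ell\ge-1$, the integral is at most $\ell(1+\mu_k)$. The sum is at most $C\ell\mu_k$. This settles the case $\mu_k>\frac12$.

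Suppose that $\mu_k\le\frac12$, and let $0\le z\le3\ell/2$. By the ordering, only the sheets $y_{k+j}=y_k+j+e_j$ with $-2\ell<j<3\ell$ contribute to $\delta_\ell(y_k+z)$. As $\sum_j\Lambda((j-z)/\ell)=\ell$,
\[\delta_\ell(y_k+z)=\frac1\ell\sum_{-2\ell<j<3\ell}\Big[\Lambda\Big(\frac{j+e_j-z}\ell\Big)-\Lambda\Big(\frac{j-z}\ell\Big)\Big].\]
This is at most $C\mu_k$ in modulus. Replacing the upper limit in \eqref{eq:block} by $y_k+\ell$ therefore costs at most $C\mu_k|e_\ell|\le C\ell\mu_k^2$. For $z\in(i,i+1)\subset(0,\ell)$, the term of first order in $e$ is exactly $-(\Theta_\ell U)_{k+i}$. The measure $\Lambda''$ has total variation $4$, so the integral in $z$ of the absolute remainder is at most $2\ell^{-2}\sum_je_j^2\le2\ell\mu_k^2$. This proves \eqref{eq:block}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:growth}]
Write $w=(R(t)/\ell)^h$. If $w>1$, then \eqref{eq:main} holds because $\sigma\le2$ and $\sigma_{\rm lin}\le Cw$. Otherwise, Proposition~\ref{p:main} and Lemma~\ref{l:euler} give
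\[\big|\sigma(\ell,t)-\|\Theta_\ell U\|_1\big|\le C(R/\ell)^{2g},\qquad
\|\Theta_\ell U-D\Theta_\ell u\|_1\le\frac{4\|W\|_1}{\ell^2}\le C(R/\ell)^2 .\]
As $2g=3h/2<2$, this proves \eqref{eq:main}.

In particular $\sigma(\ell,t)\le Cw$ for all $\ell$, which is the upper bound on $\ell_\eta$. For the lower bound, choose $\ell$ with $2\eta/c_1\le w\le2^{h+1}\eta/c_1$. For small $\eta$ this is possible, and $\ell\asymp\eta^{-1/h}R$ lies in the range of (A2). Then $\sigma(\ell,t)\ge c_1w-Cw^{3/2}\ge\eta$.
\end{proof}

\section{Proofs of the results for Poisson data}

Both theorems rest on a deterministic statement, which holds after any number of crossings.

\begin{prop}\label{p:comp}
For any solution, with finitely or infinitely many labels, and all $k$ and $T$,
\[\min_{j\ge k}X_j(T)\le x_k(T)\le\max_{j\le k}X_j(T).\]
The same bounds hold for $y_k(T)$.
\end{prop}

\subsection{The comparison principle}

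We compare the system with a uniform slab that collapses to a point at time $T$.

\begin{proof}[Proof of Proposition~\ref{p:comp}]
By reflection it is enough to prove the lower bounds. Fix $a<\min_{j\ge k}X_j(T)$. We will show that $x_j(T)\ge a$ for all $j\ge k$. Every sheet to the left of $a$ then has label below $k$, so $y_k(T)\ge a$ as well.

We may assume $T>0$. Define
\[f(t)=1-\frac{D(t)}{D(T)},\qquad z_j=a+(j-a)f,\qquad w_j=x_j-z_j .\]
Then $f>0$ on $[0,T)$, $\dot f\le0$, $\ddot f+\Gamma\dot f=f-1$ and $\ddot z_j+\Gamma\dot z_j=z_j-j$. For $j\ge k$,
\[w_j(0)=\frac{X_j(T)-a}{D(T)}>0,\qquad\dot w_j(0)=\kappa w_j(0)\ge0 .\]
Since $f\le f(0)<1$ and $x_j=j+o(j)$, all but finitely many of these $w_j$ are positive throughout $[0,T]$. If one of them vanishes before time $T$, there is therefore a first such time $t_0\in(0,T)$.

Let $t<t_0$ and $j\ge k$. If $l>j$ and $x_l\le x_j$, then $z_l<x_j$, which means that $(l-j)f<w_j$. Hence
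\[r_j-j\le\#\{l>j:x_l\le x_j\}\le w_j/f,\]
and so
\[\ddot w_j+\Gamma\dot w_j=w_j-(r_j-j)\ge\frac{f-1}f\,w_j=\frac{\ddot f+\Gamma\dot f}{f}\,w_j .\]
As in Sturm's comparison theorem, the Wronskian $e^{\Gamma t}(f\dot w_j-\dot fw_j)$ is nondecreasing. It starts from a nonnegative value, so $w_j/f$ is nondecreasing on $[0,t_0]$. Thus $w_j(t_0)>0$ for every $j\ge k$, a contradiction. We conclude that $x_j(T)\ge z_j(T)=a$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:inf}}

For Poisson data and fixed $t$, the sequence $(X_j)$ is a random walk with $X_0=0$ and steps $1+D(\tau_j-1)$, where the $\tau_j$ are the initial gaps. For $s\ge0$,
\begin{equation}\label{eq:mgf}
\E e^{-s(\tau_j-1)}=\frac{e^s}{1+s}\le e^{s^2/2}.
\end{equation}
So $\exp(-2X_j/D^2)$, $j\ge0$, is a supermartingale. By stationarity of the steps and by reversal,
\begin{equation}\label{eq:tails}
\P\Big(X_i-\min_{j\ge i}X_j>vD^2\Big)\le e^{-2v},\qquad
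\P\Big(\max_{j\le i}X_j-X_i>vD^2\Big)\le e^{-2v}.
\end{equation}
Once the solution is constructed, the estimate in the theorem follows from \eqref{eq:tails} and Proposition~\ref{p:comp}.

We construct it as a cluster dynamics, in the spirit of \cite{Sin}. Fix $T$, and call $k$ a \emph{cut} if
\[\max_{j\le k}X_j(T)<\min_{j>k}X_j(T).\]
The same inequality then holds at every $t\le T$, because $X_j(t)$ is a convex combination of $j$ and $X_j(T)$, with weights independent of $j$. The three events that $X_k=\max_{j\le k}X_j$, that $X_{k+1}>X_k$, and that $X_{k+1}=\min_{j>k}X_j$ are independent. Each has positive probability, as the walk has positive drift. By the ergodic theorem, the cuts almost surely divide $\Z$ into finite blocks.

Solve \eqref{eq:motion} separately on each block, using Lemma~\ref{l:ode}. By Proposition~\ref{p:comp}, different blocks remain strictly ordered on $[0,T]$, so they do not affect each other's ranks. The same proposition and the law of large numbers give $\sup_{t\le T}|x_i(t)-i|=o(|i|)$. The blocks together therefore form a solution on $[0,T]$.

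Conversely, Proposition~\ref{p:comp} shows that in any solution no two sheets meet across a cut before time $T$. The solution thus restricts to the unique solution on each block. This proves uniqueness, and hence consistency as $T$ varies. The argument applies equally to the system with labels $-N,\dots,N$ and any block that it contains.\qed

\subsection{Proof of Theorem~\ref{t:PS}}

The hypotheses force $D\ge C$, so we may take $D\ge4$. Put $a=1-\theta$ and $m=1-\theta/D\ge3/4$. Let $\tilde\P$ be the law under which $\tau_1,\dots,\tau_M$ are exponential with mean $m$, and the other gaps are unchanged. The corresponding $M$ steps of $X$ then have mean $a$, and
\[\frac{d\P}{d\tilde\P}=e^{-MJ+\gamma(X_M-aM)},\qquad J=m-1-\log m,\qquad\gamma=\frac{\theta}{mD^2}.\]
We have $\theta\le\gamma D^2\le4/3$. Also $MJ=\theta^2M/(2D^2)+O(1)$, since $M\le D^3$. It therefore suffices to show that
\begin{equation}\label{eq:PS}
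\P(y_M-y_0\le aM)\asymp DM^{-1/2}e^{-MJ}.
\end{equation}
We use two consequences of Stirling's formula for gamma densities. Under $\tilde\P$, a sum of at least $M/3$ of the modified steps has density at most $C/(D\sqrt M)$. The density of $X_M-aM$ is at least $c/(D\sqrt M)$ on $[-D\sqrt M,D\sqrt M]$.

We start with the upper bound. By Proposition~\ref{p:comp},
\[y_M-y_0\ge X_M-O-O',\qquad O=X_M-\min_{j\ge M}X_j,\qquad O'=\max_{j\le0}X_j .\]
The variables $X_M$, $O$ and $O'$ are independent, and \eqref{eq:tails} shows that $\E e^{\gamma O}$ and $\E e^{\gamma O'}$ are at most $3$. For $z\ge0$, the change of measure gives
\[\P(X_M\le aM+z)\le\frac{Ce^{-MJ+\gamma z}}{\gamma D\sqrt M}.\]
Taking $z=O+O'$ and averaging proves the upper bound in \eqref{eq:PS}.

For the lower bound, let $v\ge1$ be a constant to be chosen, and consider the events
\begin{gather*}
B=\{-3vD^2\le X_M-aM\le-2vD^2\},\\
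B_1=\Big\{\min_{j\ge0}X_j<-vD^2\Big\},\qquad B_2=\Big\{\max_{j\le M}X_j>X_M+vD^2\Big\}.
\end{gather*}
On $B\setminus(B_1\cup B_2)$, Proposition~\ref{p:comp} gives $y_M-y_0\le X_M+2vD^2\le aM$. If $M/D^2$ is large in terms of $v$, then $\tilde\P(B)\ge cvD/\sqrt M$.

Put $M'=\lfloor M/2\rfloor$, and assume $M\ge8vD^2/a$. On $B\cap B_1$, at least one of the events
\[\Big\{\min_{0\le j\le M'}X_j<-vD^2\Big\},\qquad\Big\{\min_{j>M'}(X_j-X_M)<-\tfrac34aM\Big\}\]
occurs. The first depends only on the first $M'$ steps. By \eqref{eq:mgf}, $\exp(-2aX_j/D^2)$ is a $\tilde\P$-supermartingale for $0\le j\le M$, so this event has probability at most $e^{-2av}$. The second depends only on the steps after $M'$. Its probability is at most $CD^2/M$: for $j\le M$ use Kolmogorov's inequality and $a(M-M')\le\frac23aM$, and for $j>M$ use \eqref{eq:tails}.

In either case at least $M/3$ of the modified steps are independent of the event, so the conditional probability of $B$ is at most $CvD/\sqrt M$. Hence
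\[\tilde\P(B\cap B_1)\le C\big(e^{-2av}+D^2/M\big)\,vD/\sqrt M,\]
with $C$ independent of $v$. Passing to the reversed walk $X_M-X_{M-j}$ gives the same bound for $B\cap B_2$. Choose first $v$, and then the lower bound on $M/D^2$, so large that $\tilde\P(B\setminus(B_1\cup B_2))\ge\frac12\tilde\P(B)$. On $B$ we have $d\P/d\tilde\P\ge e^{-MJ-4v}$, and the lower bound in \eqref{eq:PS} follows.\qed

\end{document}
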